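\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\q}{\mathbf q}
\newcommand{\Y}{\mathbf Y}
\newcommand{\n}{\mathbf n}
\newcommand{\F}{\mathbf F}
\newcommand{\Lop}{\mathcal L}

\title{Tidal deformability of neutron stars in R-squared gravity: second-order degeneracy with the equation of state and the imprint of exotic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tidal deformability $\Lambda$ of neutron stars in $f(R)=R+aR^2$ gravity has been computed numerically for a few equations of state (EoS) and used to constrain $a$. We determine its dependence on small $a$ analytically, from the full field equations, for a general EoS and without expanding in the compactness. We construct an explicit effective EoS whose general relativistic stars reproduce the $\Lambda(M)$ relation of R-squared gravity. For a smooth EoS the error is $O(a^3)$, so the degeneracy between gravity and matter extends through second order. Without prior knowledge of the EoS, a measurement of $\Lambda(M)$ with error $\delta$ therefore cannot exclude $a$ of order $\delta^{1/3}$. Exotic particles leave larger, non-analytic residuals: $a^{3/2}$ for a sharp quark interface, $a^{5/2}$ for the continuous onset of a kaon condensate, and $a^3\ln a$ for the onset of hyperons. We obtain all three coefficients. We also show that $\Lambda$ can either increase or decrease with $a$, depending on the EoS. The results are asymptotic in $a$ and do not give a new numerical bound on it.
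\end{abstract}

\section{Introduction}

General Relativity (GR) is expected to receive corrections at high curvature, and neutron stars (NS) are among the few places where such corrections can act on matter. The simplest model is R-squared gravity, $f(R)=R+aR^2$ with $a>0$. It contains a scalar field of range $\ell=\sqrt{6a}$, sourced by the trace of the energy-momentum tensor.

Stars in this theory have been studied by formal expansion in $a$ \cite{CDP} and by numerical solution of the full equations \cite{YDKS}. Since $a$ multiplies the highest derivatives, the expansion is singular and boundary layers can form \cite{Ganguly,ACE}. The composition of the core matters here, because the appearance of hyperons, a kaon condensate or quarks makes the EoS non-smooth.

The event GW170817 \cite{GW} made the tidal deformability $\Lambda$ an observable. Yazadjiev, Doneva and Kokkotas \cite{YDK} derived the tidal equations of R-squared gravity and solved them for three EoS. Nobleson, Malik and Banik \cite{NMB} solved them for four EoS of the DD2 family, three of which contain exotic particles. They reported that $\Lambda$ always exceeds its GR value, and inferred $a<10\,r_g^2$ for those EoS, where $r_g=1.477$ km. Both papers point out that the effect of $a$ overlaps with the uncertainty of the EoS.

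Recently, Gupta and Sagunski \cite{GS} obtained $a\lesssim2.86\,r_g^2$, or $\ell\lesssim6.1$ km, from the Yukawa force between the two stars. They treated the scalar charges as those of point particles and left the change of the Love numbers for future work. Kumaran and Lopes \cite{KL} related the scalar charge numerically to the compactness and to $\Lambda$. Laboratory bounds on $\ell$ are much stronger still \cite{GS,KL}. The surviving range of $\ell$ thus lies below the stellar radius. To our knowledge, there is no general result for $\Lambda$ in this regime.

In this study we find the behaviour of $\Lambda$ as $a\to0$ for a general EoS. A degeneracy at first order is expected, since a field redefinition turns $aR^2$ into a contact interaction of matter (see, e.g., \cite{Endlich}). At second order the interaction involves density gradients, and that argument no longer gives a perfect fluid. We show that the second-order effect on $\Lambda(M)$ can nevertheless be absorbed in the EoS, and we calculate what remains at particle thresholds.

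Several tools are borrowed. The first stage of our effective EoS is the known map of Palatini $f(R)$ gravity onto GR \cite{BSM,AOR}. The split of a perturbation along and across a trajectory in field space comes from multi-field inflation \cite{Gordon,Achucarro}. The use of enthalpy as a radial variable follows Lindblom \cite{Lindblom}. That a short-range attraction acts as a surface tension is classical \cite{RW}.

The paper is arranged as follows. Section 2 rewrites the modified TOV and tidal equations in a form that is exact in $a$. Section 3 describes the EoS, states and proves the main theorem, and applies it. Section 4 summarizes the results and their limits.

\section{$f(R)$ Gravity and the Modified TOV Equations}

We set $G=c=1$. The Einstein frame metric is $g^*_{\mu\nu}=e^{2\chi}g_{\mu\nu}$, with $e^{2\chi}=f'(R)$. The scalar field is $\varphi=\sqrt3\,\chi$, and its potential is $V=(1-e^{-2\chi})^2/4a$. From here on $R$ denotes a stellar radius. The metric of a static star is
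\begin{equation}
g^*=-e^{2\psi}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2 .
\end{equation}

The Jordan frame pressure $p$ and energy density $\rho$ are functions of the enthalpy $h=\int_0^p dp/(\rho+p)$, and both vanish for $h<0$. We write $\tau=\rho-3p$. Hydrostatic equilibrium makes $h+\psi-\chi$ constant, and we rescale $t$ so that the constant is zero. Define
\begin{equation}
w=-\psi=h-\chi,\qquad ds=e^{\psi+\lambda}dr,\qquad b=re^{\psi},\qquad \beta=\dot b/b .
\end{equation}
A dot means $d/ds$, and $\nabla^2=\partial_s^2+2\beta\partial_s$. Let $\q=(w,\varphi)$ be a vector in the Euclidean plane, and let
\begin{equation}
U(\q)=e^{2w}\left[4\pi e^{-4\chi}p(w+\chi)-V/4\right].
\end{equation}
The modified TOV equations, Eqs.~(11)--(14) of \cite{YDK}, become
\begin{equation}\label{tov}
\nabla^2\q=-U_{\q},\qquad \beta^2=b^{-2}+|\dot\q|^2+2U,\qquad \dot\beta=-b^{-2}-2|\dot\q|^2 .
\end{equation}
At the centre $b=0$, $\dot b=1$ and $\dot\q=0$. At infinity $\chi\to0$, and the mass is $M=-\lim e^wb^2\dot w$. The scalar component of the first equation is
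\begin{equation}\label{scalar}
\ell^2e^{-2w}\nabla^2\chi=f_s(w,\chi)\equiv\tfrac12e^{-4\chi}\left[e^{2\chi}-1-16\pi a\,\tau(w+\chi)\right],
\end{equation}
where $U_\chi=-3e^{2w}f_s/\ell^2$.

Suppose that $\dot w<0$ for $s>0$, as will be the case below. Introduce the arclength $u$ and the direction $\vartheta$ of the curve $\q(s)$:
\begin{equation}
\dot\q=\dot u\,(\cos\vartheta,\sin\vartheta),\qquad \dot u=-|\dot\q|,\qquad u-w\to0\ \text{ at infinity}.
\end{equation}
Along the star, $U$ is a function of $u$. Projecting (\ref{tov}) on $\dot\q$ gives
\begin{equation}\label{twin}
\nabla^2u=-dU/du,\qquad \beta^2=b^{-2}+\dot u^2+2U,\qquad\dot\beta=-b^{-2}-2\dot u^2 .
\end{equation}
These are the GR equations for a perfect fluid with enthalpy $u$ and pressure $e^{-2u}U/4\pi$, which need not be positive. We call this GR solution the \emph{twin} of the star. It has the same mass. In general its EoS differs from star to star.

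\subsection{Tidal Love number}

Let $H$ and $\delta\varphi$ be the static polar perturbations with $l=2$, and put $\Y=(-H/2,\delta\varphi)$. Equations (17) and (18) of \cite{YDK} can be written as
\begin{equation}\label{tidal}
\nabla^2\Y-\frac6{b^2}\Y+U_{\q\q}\Y-4\dot\q\,(\dot\q\cdot\Y)=0 .
\end{equation}
To check this, use $\nabla^2=e^{2w-2\lambda}[\partial_r^2+(2/r+\psi_r-\lambda_r)\partial_r]$ and
\begin{align*}
e^{-2w}U_{ww}&=4\pi e^{-4\chi}(5\rho+9p+\rho_h)-V,\\
e^{-2w}U_{w\varphi}&=\tfrac{4\pi}{\sqrt3}e^{-4\chi}(2\tau+\tau_h)-\tfrac12V_\varphi,\\
e^{-2w}U_{\varphi\varphi}&=\tfrac{4\pi}{3}e^{-4\chi}(\tau_h-4\tau)-\tfrac14V_{\varphi\varphi}.
\end{align*}
Here $\rho_h=(\rho+p)/c_s^2$, which contains a delta function at a density jump. Far from the star, $H$ is a combination of the two associated Legendre solutions of GR, with leading terms $c_2r^2$ and $c_1r^{-3}$. The tidal deformability is $\Lambda=c_1/(3c_2M^5)$.

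Differentiating the first equation of (\ref{tov}) and using the third shows that $\dot\q$ solves (\ref{tidal}) with $6$ replaced by $2$. We therefore write $\Y=\xi\dot\q+Z\n$, with $\n=(-\sin\vartheta,\cos\vartheta)$. The components of (\ref{tidal}) along $\dot\q$ and $\n$ are
\begin{gather}
\dot J=4\dot u^2\xi,\qquad J\equiv b^2(\dot\q\cdot\dot\Y-\ddot\q\cdot\Y)=b^2(\dot u^2\dot\xi-2\dot u\dot\vartheta Z),\label{xi}\\
\nabla^2Z-\left(6/b^2+\dot\vartheta^2-U_{\n\n}\right)Z=-2\dot u\dot\vartheta\,\dot\xi .\label{Z}
\end{gather}

Equation (\ref{xi}) with $Z=0$ is the tidal equation of the twin. Its regular solution $\xi_0$ starts as $s$, and is positive and increasing. With $J_0=b^2\dot u^2\dot\xi_0$, we obtain the exact identity
\begin{equation}\label{wronski}
\lim_{s\to\infty}(\xi_0J-\xi J_0)=-2\int_0^\infty b^2\dot u\dot\vartheta\,\dot\xi_0Z\,ds .
\end{equation}
When $\xi$ and $\xi_0$ describe the same applied tide, the left side is proportional to the difference between the deformabilities of the star and its twin.

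For any GR star, including the twin, put $j=J_0/\xi_0$ and $z=(b,\beta,j)$. The structure and tidal equations then combine into
\begin{equation}\label{flow}
\frac{dz}{du}=\F(z,U)\equiv\frac1{\dot u}\left(\beta b,\ -\frac1{b^2}-2\dot u^2,\ 4\dot u^2-\frac{j^2}{b^2\dot u^2}\right),
\quad \dot u=-\sqrt{\beta^2-b^{-2}-2U}.
\end{equation}
The EoS enters only through the value of $U$, so $z$ is continuous at a density jump. In the vacuum region, $M$ and $\Lambda$ are smooth functions of $(u,z)$ given by the usual exterior matching \cite{Hinderer}.

\section{Results}

\subsection{Neutron Star Model EoS}

\noindent{\bf EoS with exotic particles}

Let $h_c$ be the central enthalpy. We assume that $\rho(h)$ is non-decreasing, positive for $h>0$, and smooth near $h_c$. Below $h_c$ it has a bounded second derivative, except near finitely many \emph{thresholds} $h_i\ge0$. There
\begin{equation}
\rho(h)=\kappa_i\,(h-h_i)_+^{\gamma_i}+\text{remainder},\qquad \gamma_i\in\{0,1,\tfrac32\}.
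\end{equation}
Here $x_+^\gamma$ equals $x^\gamma$ for $x>0$ and zero otherwise. The remainder is Lipschitz if $\gamma_i=0$, and has a bounded second derivative in the other cases.

The three exponents describe the usual exotic components:
\begin{itemize}
\item $\gamma=0$ is a first-order transition, such as a sharp hadron--quark interface, and $\kappa_i$ is the density jump.
\item $\gamma=1$ is a jump of the sound speed, as at the continuous onset of a $K^-$ condensate.
\item $\gamma=3/2$ is the opening of a new Fermi sea, as at the onset of hyperons.
\end{itemize}
The surface $h=0$ counts as a threshold if the density vanishes there with one of these exponents.

\medskip
\noindent{\bf Effective EoS}

The effective EoS is built in two stages. In the first, we define, with $h$ as a parameter,
\begin{equation}\label{stage1}
e^{2\chi_0}=1+16\pi a\tau,\quad w=h-\chi_0,\quad
P=\frac{p-4\pi a\tau^2}{(1+16\pi a\tau)^2},\quad
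\mathcal E=\frac{\rho+4\pi a\tau^2}{(1+16\pi a\tau)^2}.
\end{equation}
At a density jump the two branches overlap in an interval of $w$ of length $O(a)$, and we keep the one with larger $P$. Equivalently, $\chi_0(w)$ maximizes $U$ over small $\chi$ at fixed $w$. The maximum, $U_a(w)=4\pi e^{2w}P$, is a Lipschitz function.

In the second stage, we pass to the arclength of the curve $(w,\sqrt3\chi_0)$:
\begin{equation}\label{stage2}
u_0(w)=w+\int_{-\infty}^w\left(\sqrt{1+3\chi_0'^2}-1\right)dw,\qquad \widetilde U(u_0(w))=U_a(w).
\end{equation}
Here $\chi_0'=d\chi_0/dw$ is the ordinary derivative, with no contribution from jumps. The GR fluid with potential $\widetilde U$ has
\begin{equation}\label{eff}
\tilde p=e^{2(w-u_0)}P,\qquad \tilde\rho+3\tilde p=\frac{e^{2(w-u_0)}\,(\mathcal E+3P)}{\sqrt{1+3\chi_0'^2}} .
\end{equation}

This EoS depends on $a$ and on the physical EoS, but not on the star. The second stage is a correction of order $a^2$. The function $\tilde\rho$ need not be exactly monotonic near a threshold, which causes no difficulty in (\ref{flow}).

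\subsection{Tidal deformability for small $a$}

Let $\Lambda_{\rm GR}(M)$ and $\Lambda_a(M)$ be the deformabilities for the physical EoS in GR and in R-squared gravity. Let $\widetilde\Lambda_a(M)$ be the deformability in GR for the effective EoS (\ref{eff}). All three refer to the same branch of stars.

To each threshold of the GR star, of radius $R$, we assign the tension
\begin{equation}\label{sigma}
\sigma_i=
\begin{cases}
\ \ \dfrac\pi3\,\kappa_i^2\,\ell^3,&\gamma_i=0,\\[2mm]
-\dfrac\pi3\,\kappa_i^2g_i^2\,\ell^5,&\gamma_i=1,\\[2mm]
-\dfrac{3\pi}8\,\kappa_i^2g_i^3\,\ell^6\ln\dfrac R\ell,&\gamma_i=\frac32,
\end{cases}
\end{equation}
where $g_i=e^{-\lambda}d\psi/dr$ is the local gravitational acceleration. With $T=4\pi e^{h_i}\sigma_i$ and $\gamma=\gamma_i$, define the outward jump $[z]_i$ by
\begin{equation}\label{jump}
[b]=\frac{2\gamma\beta b}{\dot u^2}\,T,\qquad
[\beta]=-2\left(1+\frac{\gamma}{b^2\dot u^2}\right)T,\qquad
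[j]=4\left(1+\frac{\gamma(\gamma-1)j^2}{b^2\dot u^4}\right)T .
\end{equation}

Integrating the GR equations (\ref{flow}) outward from data $z$ at $u=h_i$ defines functions $M_i(z)$ and $\Lambda_i(z)$. The linear effect of the jump at fixed mass is
\begin{equation}\label{K}
\sigma_i\mathcal K_i=\left(\frac{\partial\Lambda_i}{\partial z}-\frac{d\Lambda_{\rm GR}}{dM}\frac{\partial M_i}{\partial z}\right)\cdot[z]_i .
\end{equation}
The coefficient $\mathcal K_i$ is a property of the GR star alone. Finally, let $\epsilon$ be $\ell^3$, $\ell^5$ or $\ell^6\ln(R/\ell)$ when the smallest $\gamma_i$ is $0$, $1$ or $3/2$, respectively. If there is no threshold, let $\epsilon=\ell^6$.

\begin{theorem}
Consider a GR star of mass $M$ whose EoS satisfies the assumptions of Section 3.1, and for which $dM/dh_c\ne0$. For all sufficiently small $a>0$, R-squared gravity has a static star with the same EoS and mass, which tends to the GR star as $a\to0$. Its static quadrupolar response is unique. If there is no threshold, then
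\begin{equation}\label{main1}
\Lambda_a(M)=\widetilde\Lambda_a(M)+O(a^3).
\end{equation}
Otherwise,
\begin{equation}\label{main2}
\Lambda_a(M)=\widetilde\Lambda_a(M)+\sum_i\sigma_i\mathcal K_i+o(\epsilon).
\end{equation}
\end{theorem}

\subsection{Proof of the theorem}

We use units in which $R=1$. When there is no threshold, $o(\epsilon)$ and $o(\sqrt\epsilon)$ below are to be read as $O(\ell^6)$ and $O(\ell^3)$.

We need two standard estimates for regular decaying solutions of $\Lop v=f$, where $\Lop=-\ell^2e^{-2w}\nabla^2+c$ and $c=1+O(\ell^2)$. Let $E(s)=1/\cosh s$. Then
\begin{equation}\label{E1}
|f|\le E\quad\Longrightarrow\quad |v|+\ell|\dot v|+\ell^2|\ddot v|=O(E).
\end{equation}
Indeed, $\Lop E\ge E/2$ for small $\ell$, so the maximum principle bounds $v$. The derivatives follow from the equation by interpolation over intervals of length $\ell$. The estimate also holds locally: by comparison with exponentials, boundary values at a fixed distance contribute terms exponentially small in $1/\ell$.

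For the second estimate, let $\|f\|_2^2=\int b^2f^2ds$ and $\|v\|^2=\|\dot v\|_2^2+\|v\|_2^2/\ell^2$. Multiplying the equation by $e^{2w}b^2v$ and integrating gives
\begin{equation}\label{E2}
\|v\|=O(\|f\|_2/\ell).
\end{equation}
Away from the centre, any function of finite norm also satisfies $v(s)^2=O(\ell\|v\|^2)$.

\medskip
\noindent{\bf Step 1: existence}

Consider the closed convex set of pairs $(w_c,\chi)$, with $\chi\in C^1[0,\infty)$, such that
\begin{equation}\label{set}
|w_c-h_c|\le\ell,\qquad|\chi|\le N_1\ell^2E,\qquad|\dot\chi|\le N_2\ell E .
\end{equation}
Given such a pair, solve $\nabla^2w=-U_w$ and $\ddot b=b(2U-|\dot\q|^2)$ from a regular centre with $w(0)=w_c$.

These equations differ from those of GR by terms $O(\ell^2E)$, and by shifts $O(\ell^2)$ of the density jumps. The GR star has $\dot w<0$ for $s>0$, and $\dot\chi=O(\ell)$, so each jump is crossed transversally. By Gronwall's inequality the solution is global, depends continuously on the pair, and has $\dot w<0$. Its mass is $\mathcal M=M_{\rm GR}(w_c)+O(\ell^2)$.

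Define a new pair by
\[
w_c^{\rm new}=w_c-\frac{\mathcal M-M}{M_{\rm GR}'(h_c)},\qquad
(1-\ell^2e^{-2w}\nabla^2)\chi^{\rm new}=\chi-f_s(w,\chi).
\]
Then $w_c^{\rm new}-h_c=O(\ell^2)$. The source is $8\pi ae^{-4\chi}\tau+O(\chi^2)$. For small $\ell$ it is bounded by a multiple of $\ell^2E$ that does not depend on $N_1$ or $N_2$. By (\ref{E1}), the map preserves (\ref{set}) if $N_1,N_2$ are large, and $\ddot\chi^{\rm new}=O(E)$.

The map is continuous and compact, so Schauder's theorem gives a fixed point. The fixed point satisfies (\ref{scalar}). It also satisfies the constraint in (\ref{tov}), because
\[
\frac d{ds}\left[\dot b^2-1-b^2(|\dot\q|^2+2U)\right]=-2b^2\dot\q\cdot(\nabla^2\q+U_\q)=0 .
\]
It is thus a star of mass $M$. The remaining steps apply to any such fixed point.

At a fixed distance outside the star and beyond, $\chi$ is exponentially small in $s/\ell$. The quantities $M,c_1,c_2$ are first integrals of the vacuum GR equations, with gradients that grow at most as powers of $s$. This outer region therefore changes them by exponentially small amounts, which we drop.

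\medskip
\noindent{\bf Step 2: the scalar field near the centre}

Put $S(s)=\chi_0(w(s))$ and $D=\chi-S$. We have $f_s(w,S)=0$, and $\partial_\chi f_s=1+O(\ell^2)$ wherever $\tau$ is Lipschitz. Hence
\begin{equation}\label{ridge}
f_s=cD,\qquad U=U_a(w)-\tfrac32\left(1+O(\ell^2)\right)e^{2w}D^2/\ell^2,
\end{equation}
with $c=1+O(\ell^2)$. The exception is a window of width $O(\ell^2)$ at each density jump, where both relations have an error $O(\ell^2)$.

Near the centre the EoS is smooth, and $\Lop D=\ell^2e^{-2w}\nabla^2S=O(\ell^4)$. The local form of (\ref{E1}) gives $D=O(\ell^4)$ and $\ddot D=O(\ell^2)$. Thus $\chi=O(\ell^2)$ in $C^2$. The field equations then show that $\nabla^2w$, $\dot w^2$ and $c$ are bounded in $C^2$.

It follows that $D_*=\ell^2e^{-2w}\nabla^2S/c$ is $O(\ell^4)$ in $C^2$, and that $\Lop(D-D_*)=O(\ell^6)$. A second use of (\ref{E1}) gives $D=O(\ell^4)$ in $C^2$ on a fixed central ball. By (\ref{scalar}), $\nabla^2\chi=O(\ell^2)$ in $C^2$ there. On this ball, therefore,
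\begin{equation}\label{core}
D=O(\ell^4),\qquad \dot D=O(\ell^4s),\qquad \vartheta,\dot\vartheta=O(\ell^2).
\end{equation}

\medskip
\noindent{\bf Step 3: the scalar field near a threshold}

Let $s_i$ be the singular point of $S$ that belongs to the $i$th threshold. Put $x=s_i-s$ and $\ell_i=\ell e^{-w(s_i)}$. Near $s_i$,
\[
S=\alpha x_+^\gamma+S_{\rm reg},\qquad \alpha=8\pi a\kappa_i|\dot w(s_i)|^\gamma\left(1+O(\ell^2)\right).
\]
We have $\dot S_{\rm reg}=O(\ell^2)$, and also $\ddot S_{\rm reg}=O(\ell^2)$ if $\gamma>0$.

Let $G(x)=e^{-|x|/\ell_i}/2\ell_i$. The function $\chi_i=\alpha\,G*x_+^\gamma$ satisfies $\ell_i^2\ddot\chi_i=D_i$, where $D_i=\chi_i-\alpha x_+^\gamma$. Direct integration gives
\begin{align*}
\gamma=0:&\quad D_i=-\tfrac{\alpha}2\,{\rm sgn}(x)\,e^{-|x|/\ell_i},&&G*D_i=-\tfrac{\alpha x}{4\ell_i}e^{-|x|/\ell_i},\\
\gamma=1:&\quad D_i=\tfrac{\alpha\ell_i}2e^{-|x|/\ell_i},&&G*D_i=\tfrac\alpha4(\ell_i+|x|)e^{-|x|/\ell_i}.
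\end{align*}
For $\gamma=3/2$, both $D_i$ and $G*D_i$ equal $\frac34\alpha\ell_i^2x^{-1/2}(1+O(\ell^2/x^2))$ for $x>\ell_i$. They are $O(\alpha\ell^{3/2})$ for $|x|\le\ell_i$ and decay exponentially for $x<-\ell_i$.

We cut each $D_i$ off smoothly outside a fixed neighbourhood of $s_i$. The symbols $\dot D$ and $\dot D_i$ denote ordinary derivatives. The remainder $v=D-\sum D_i$ is continuous. By (\ref{scalar}) and (\ref{ridge}), near $s_i$ it satisfies
\[
\Lop v=\ell^2e^{-2w}\nabla^2S_{\rm reg}+O\big((|x|+\ell^2)|D_i|+\ell^2|\dot\chi_i|\big),
\]
apart from the window error. Elsewhere $\Lop v=O(\ell^4)$, with bounded support.

If there is no density jump, all these sources are $O(\ell^4)$. Then $v=O(\ell^4)$ and $\|v\|=O(\ell^3)$. If there is a jump, we integrate the $S_{\rm reg}$ term by parts in the energy estimate. The other sources, including the window, are $O(\ell^3)$ in $L^2$, and we get $\|v\|=O(\ell^2)$. In every case
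\begin{equation}\label{layer}
\Big\|D-\sum D_i\Big\|=o(\sqrt\epsilon),\qquad \|D_i\|=O(\sqrt\epsilon).
\end{equation}

Three integrals will be needed:
\begin{equation}
I_1=\frac3{\ell_i^2}\int D_i^2,\qquad
I_2=3\int\dot D_i^2-6\alpha\int D_i\,(x_+^\gamma)'',\qquad
I_3=\frac{12}{\ell_i^2}\int D_i\,G*D_i .
\end{equation}
The last term of $I_2$ is omitted when $\gamma=0$. The profiles above give, to leading order,
\begin{equation}\label{I}
(I_1,I_2,I_3)=(1-2\gamma,\ 1+2\gamma,\ 1-4\gamma^2)\,T,
\end{equation}
where
\[
T=\frac{3\alpha^2}{4\ell_i},\qquad T=-\frac34\alpha^2\ell_i,\qquad T=-\frac{27}{32}\alpha^2\ell_i^2\ln\frac1\ell
\]
for $\gamma=0,1,3/2$. Since $|\dot w|=e^wg_i$ and $8\pi a=4\pi\ell^2/3$, this $T$ equals $4\pi e^{h_i}\sigma_i$ to leading order. Each integral concentrates at $s_i$, because the part at any fixed distance is $O(\ell^6)$. A continuous weight may therefore be replaced by its value at $s_i$, with error $o(\epsilon)$.

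\medskip
\noindent{\bf Step 4: the EoS of the twin}

Let $d=u-u_0(w)$. Expanding $\dot u=-[\dot w^2+3(\dot S+\dot D)^2]^{1/2}$ in $\dot D$ gives
\begin{equation}\label{d}
\dot d=3\mu\dot D+\frac{3\dot D^2}{2\dot w}\left(1+O(\ell^2)\right),\qquad \mu=\frac{\chi_0'}{\sqrt{1+3\chi_0'^2}}=O(\ell^2).
\end{equation}

On the central ball, (\ref{ridge}), (\ref{core}) and (\ref{d}) show that $U(u)=\widetilde U(u-d(0))+O(\ell^6)$ in $C^1$. Apply Gronwall's inequality to the integral form of (\ref{twin}). It shows that $\dot u/s$ and $b/s$ agree to $O(\ell^6)$ with those of the effective GR star of central enthalpy $u_0(w_c)$. The same holds for $j$ at the edge of the ball, since $j$ is the minimum of $\int\dot u^2(b^2\dot\xi^2+4\xi^2)ds$ over functions equal to one there.

Outside this ball, we claim that $d$ differs by $o(\epsilon)$ in $L^1$ from a step function $\bar d$. This function starts at $d(0)$ and has outward jumps
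\begin{equation}\label{djump}
[\bar d\,]_i=I_2/2\dot u .
\end{equation}

If a density jump is present, then $\int|\mu\dot D|=O(\ell^2\sqrt\epsilon)=o(\epsilon)$. The claim follows from (\ref{layer}) and (\ref{d}). Otherwise $D$ is continuous, $\int|D|=O(\ell^4)$, and we write $\mu\dot D=(\mu D)\dot{}-D\dot\mu$. The term $\mu D$ is $O(\ell^6)$ in $L^1$. Near each threshold,
\[
\dot w\dot\mu=\left(1+O(\ell^4)\right)\alpha\,(x_+^\gamma)''+O(\ell^2),
\]
and elsewhere $\dot\mu=O(\ell^2)$. Since $v=O(\ell^4)$, replacing $D$ by $\sum D_i$ in $\int D\dot\mu$ costs $O(\ell^6)$. This gives the second term of $I_2$ and proves the claim.

As $\widetilde U$ is uniformly Lipschitz, (\ref{ridge}) now yields
\begin{equation}\label{Utwin}
U=\widetilde U(u-\bar d\,)-\frac32\sum_iD_i^2/\ell_i^2+o(\epsilon)\qquad\text{in }L^1 .
\end{equation}
The windows contribute $O(\ell^4)$, and they occur only when $\epsilon=\ell^3$.

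Between the central ball and a fixed exterior point, $\dot u$ is bounded away from zero and $\F$ is smooth. The perturbation in (\ref{Utwin}) is uniformly small and is $O(\epsilon)$ in $L^1$. It therefore acts linearly on the solution of (\ref{flow}), up to $o(\epsilon)$.

In the variable $u-\bar d$, each step of $\bar d$ inserts or removes a short interval, and so changes $z$ by $\F[\bar d\,]$. The concentrated term has integral $-I_1\dot u/2$ with respect to $u$. Thus, up to $o(\epsilon)$, the twin is an effective GR star with the jumps
\begin{equation}\label{twinjump}
[z]=\frac{I_2}{2\dot u}\,\F-\frac{I_1\dot u}2\,\partial_U\F .
\end{equation}
Using $\partial_U\dot u=-1/\dot u$, these are
\begin{equation}\label{twinjump2}
[b]=\frac{\beta b(I_2-I_1)}{2\dot u^2},\quad
[\beta]=-I_1-I_2-\frac{I_2-I_1}{2b^2\dot u^2},\quad
[j]=2(I_1+I_2)-\frac{j^2(I_2-3I_1)}{2b^2\dot u^4}.
\end{equation}

\medskip
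\noindent{\bf Step 5: the transverse perturbation}

Equations (\ref{xi}) and (\ref{Z}) are the Euler--Lagrange equations of
\[
Q=\int\left\{b^2\left[\dot u^2\dot\xi^2-4\dot u\dot\vartheta\dot\xi Z+\dot Z^2+(\dot\vartheta^2-U_{\n\n})Z^2\right]+4\dot u^2\xi^2+6Z^2\right\}ds .
\]
By Steps 1 and 2, $\vartheta=O(\ell)$ and $\dot\vartheta=O(1)$. Hence $-U_{\n\n}=e^{2w}/\ell^2+O(1)$, plus delta functions of bounded weight at the density jumps. The delta functions and the cross term are $O(\ell)$ relative to the positive terms. So $Q$ is coercive for small $\ell$.

Write $\xi=\xi_0+\xi_1$. The pair $(\xi_1,Z)$ is driven by $2\dot u\dot\vartheta\dot\xi_0$, which decays exponentially at infinity. The Lax--Milgram theorem gives a unique solution of finite energy. Finite energy excludes both the singular solutions at the centre and any change of the applied tide. This proves existence and uniqueness of the response.

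We have $\dot u\dot\vartheta=\ddot\varphi\cos\vartheta-\ddot w\sin\vartheta$. Equations (\ref{scalar}), (\ref{core}) and (\ref{layer}) then give
\begin{equation}\label{turn}
\ell\,\Big\|\dot u\dot\vartheta-\sqrt3\sum D_i/\ell_i^2\Big\|_2=o(\sqrt\epsilon).
\end{equation}
Coercivity implies $\|Z\|=O(\sqrt\epsilon)$, and (\ref{xi}) implies $\|\dot u\dot\xi_1\|_2=O(\ell\sqrt\epsilon)$.

With coefficients frozen at $s_i$, the leading part of (\ref{Z}) is $\ddot Z-Z/\ell_i^2=-2\sqrt3\,\dot\xi_0(s_i)D_i/\ell_i^2$. In the energy estimate, the omitted lower-order terms and $\xi_1$ contribute $O(\ell\sqrt\epsilon)$. Freezing the coefficients costs $o(\sqrt\epsilon)$, by concentration. Hence
\[
\Big\|Z-2\sqrt3\sum\dot\xi_0(s_i)\,G*D_i\Big\|=o(\sqrt\epsilon).
\]

Inserting this and (\ref{turn}) in (\ref{wronski}) gives $-\sum_ib^2\dot\xi_0^2I_3+o(\epsilon)$. A small jump of $j$ in the twin changes the same Wronskian by $\xi_0^2[j]$. The transverse perturbation is therefore equivalent, up to $o(\epsilon)$, to the additional jumps
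\begin{equation}\label{entropy}
[j]=-\frac{j^2I_3}{b^2\dot u^4}.
\end{equation}

\medskip
\noindent{\bf Step 6: fixing the mass}

Adding (\ref{entropy}) to (\ref{twinjump2}) and using (\ref{I}) gives (\ref{jump}). As $a\to0$, $\widetilde U$ tends to the GR potential uniformly, and smoothly near $h_c$. The linear response coefficients of the effective star therefore tend to those of the GR star.

In particular, the derivative of the effective mass with respect to the central enthalpy stays away from zero. The effective star of mass $M$ thus has central enthalpy $u_0(w_c)+O(\epsilon)$. Passing to this star supplies the second term of (\ref{K}), which proves (\ref{main2}). With no threshold there are no jumps, all errors are $O(\ell^6)$, and (\ref{main1}) follows. \qed

\subsection{Degeneracy with the EoS}

\begin{corollary}
Let $\rho_*(h)$ be smooth on $h\ge0$, have positive derivative for $h>0$, and vanish to a finite order $k\ge2$ at $h=0$. Take a compact segment of its GR sequence on which $dM/dh_c\neq0$. For every small $a$ there is an EoS whose stars in R-squared gravity have the same $\Lambda(M)$ on this segment, up to $O(a^3)$. A maximum of the GR mass curve is reproduced to the same order.
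\end{corollary}

\begin{proof}
For such an EoS, (\ref{stage1})--(\ref{eff}) give the expansion
\[
\tilde p=p+am_1[p]+a^2m_2[p]+O(a^3)
\]
at equal enthalpy, with $m_1=4\pi\tau^2$. Both $m_1$ and $m_2$ are smooth on $h\ge0$ and vanish at $h=0$ at least as fast as $p$. Choose
\[
p=p_*-am_1[p_*]+a^2\left(m_1'[p_*]\,m_1[p_*]-m_2[p_*]\right),
\]
where $m_1'$ is the linearization of $m_1$. For small $a$ this EoS is admissible over the enthalpy range considered, has no threshold, and gives $\tilde p=p_*+O(a^3)$. The constants in the proof of Theorem 1 are uniform for this family, so (\ref{main1}) applies.

For the last statement, hold $w_c$ fixed in Step 1. The condition $dM/dh_c\ne0$ is then not needed, and Step 4 shows that the masses agree to $O(a^3)$.
\end{proof}

For a known EoS, an error $\delta$ in $\Lambda$ generically allows $a$ of order $\delta$. If the EoS is free, data consistent with such a GR model allow every $a$ up to a constant times $\delta^{1/3}$. The maximum mass does not remove this degeneracy.

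\subsection{Sign of the correction}

Expanding (\ref{stage1}) gives the first-order change of pressure at fixed energy density, away from thresholds:
\begin{equation}
\delta p=4\pi a(\rho-3p)\left[c_s^2(7\rho+3p)-(\rho+5p)\right].
\end{equation}
Where $\rho>3p$, the effective EoS is softer at low sound speed and stiffer at high sound speed. Two causal EoS show that $\Lambda$ can move in either direction.

\begin{corollary}
For the MIT bag model, $\rho=3p+4B$,
\begin{equation}
\Lambda_a(M)=\Lambda_{\rm GR}\!\left(\frac M{\sqrt{1+64\pi aB}}\right)+O(a^{3/2}).
\end{equation}
For the condensate EoS $p=K(\rho-3p)^2$ of \cite{CSW},
\begin{equation}
\Lambda_a(M)=\Lambda_{\rm GR}\!\left(\frac M{\sqrt{1-4\pi a/K}}\right)+O(a^2).
\end{equation}
Wherever $dM/dh_c\ne0$ and $d\Lambda_{\rm GR}/dM<0$, a small $a$ increases $\Lambda$ in the first case and decreases it in the second.
\end{corollary}

\begin{proof}
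Equation (\ref{stage1}) gives $\mathcal E-3P=\tau/(1+16\pi a\tau)$. It therefore maps each family to itself, with $B\to B/(1+64\pi aB)$ and $K\to K-4\pi a$. The second stage is the identity for the bag model, and a change of order $a^2$ for the condensate. In GR, $\Lambda$ depends only on $M\sqrt B$ or on $M/\sqrt K$. The only threshold is the surface, with $\gamma=0$ and $\gamma=1$ respectively. The result follows from (\ref{main2}).
\end{proof}

Both families have $d\Lambda_{\rm GR}/dM<0$ at low mass, by the Newtonian scaling laws. The increase of $\Lambda$ with $a$ reported in \cite{NMB} is therefore not a general property of the theory.

\subsection{Threshold terms in closed form}

\noindent{\bf Bare quark stars}

Let the density jump from $\rho_s$ to zero at the surface, so that $\sigma=\pi\rho_s^2\ell^3/3$. Put $C=M/R$, and let $y=rH_r/H$ and $\eta=r\xi_r/\xi$ be evaluated just outside. The Schwarzschild solution gives
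\[
b\beta=\frac{1-C}{\sqrt{1-2C}},\qquad bj=\frac{C^2\eta}{\sqrt{1-2C}},\qquad \eta=y+\frac{2(1-C)}{1-2C}.
\]

By (\ref{jump}), $[b]=0$, $[b\beta]=-8\pi\sigma R$ and $[bj]=16\pi\sigma R$. With $\zeta=8\pi\sigma R\sqrt{1-2C}/C^2$, this means $[C]=-\zeta C(1-2C)$ and $[\eta]=\zeta(2+(2-3C)\eta)$. Let $\Lambda_H(C,y)=\frac23k_2(C,y)C^{-5}$ be the GR matching formula \cite{Hinderer}. The surface term is then
\begin{equation}
\sigma\mathcal K=\zeta\left\{(1-2C)\left(M\frac{d\Lambda_{\rm GR}}{dM}-C\frac{\partial\Lambda_H}{\partial C}\right)
+\left((2-3C)y+\frac{6(1-C)^2}{1-2C}\right)\frac{\partial\Lambda_H}{\partial y}\right\}.
\end{equation}

\medskip
\noindent{\bf Polytropes of low compactness}

The surface of a polytrope of index $\gamma$ is a threshold of exponent $\gamma$. In the Newtonian limit, $b=r$, $|\dot u|=g=M/R^2$ and $j=Rg^2\eta$. With $t=4\pi\sigma/g^2$, Eq.~(\ref{jump}) gives
\[
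[R]=2\gamma t,\qquad \frac{[g]}g=-\frac{2t}R,\qquad [\eta]=\frac tR\left(4+(4-2\gamma)\eta+4\gamma(\gamma-1)\eta^2\right).
\]
We also have $\Lambda M^5=R^5(4-\eta)/[3(1+\eta)]$, and $R\propto M^{(1-\gamma)/(3-\gamma)}$ along the sequence. Hence
\begin{equation}\label{newt}
\frac{\sigma\mathcal K}{\Lambda}=\frac{5t}R\left\{2\gamma-\frac{4+(4-2\gamma)\eta+4\gamma(\gamma-1)\eta^2}{(4-\eta)(1+\eta)}-\frac{(4\gamma-2)(1-\gamma)}{3-\gamma}\right\}.
\end{equation}

For $\gamma=0,1,3/2$ we have $\eta=1$, $\eta=\pi^2/3-1$ and $\eta\simeq2.89$. The last value follows from the tabulated $k_2\simeq0.143$ \cite{BO}. The braces equal $-2/3$, about $0.47$, and about $-3.0$. None vanishes, so all three orders in (\ref{sigma}) are attained.

\medskip
\noindent{\bf Two independent checks}

The weak-field equations are $\nabla^2w=-4\pi\rho$ and $(\nabla^2-\ell^{-2})\chi=-4\pi\rho/3$, with $h=w+\chi$. They can be solved directly in two cases.

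For an incompressible star, a quadrupolar displacement of the surface meets a restoring potential proportional to
\[
\tfrac13-\tfrac15+\tfrac13\left(I_{3/2}K_{3/2}-I_{5/2}K_{5/2}\right),
\]
where the modified Bessel functions are evaluated at $R/\ell$. The first two terms are Newtonian and the rest is the Yukawa part. Therefore
\begin{equation}\label{incomp}
\frac{\Lambda_{\rm GR}}{\Lambda_a}=1+\frac52\left(I_{3/2}K_{3/2}-I_{5/2}K_{5/2}\right)
=1+\frac52\frac{\ell^3}{R^3}-\frac{45}4\frac{\ell^5}{R^5}+O(e^{-2R/\ell}).
\end{equation}
Here $t/R=3\ell^3/4R^3$, and (\ref{newt}) gives $-5\ell^3/2R^3$, in agreement.

For $p=K\rho^2$ the interior equations are linear. There is a slow mode of wavenumber $k$, with $\chi=\nu w$, where
\[
\nu=\frac{k^2\ell^2}{3(1+k^2\ell^2)},\qquad k^2=\frac{2\pi(1+\nu)}K .
\]
This $k$ agrees with the wavenumber of the effective EoS up to $O(\ell^6)$. The second stage (\ref{stage2}) is needed for this agreement. There is also a fast mode, with $\chi=-w/3\nu$ and radial growth rate $(1-\nu/2+O(\ell^4))/\ell$.

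Matching to a decaying $\chi$ places the surface at $R+\delta R$, with $R=\pi/k$ and $\delta R=\frac12\nu\ell(1-13\nu/4)+O(\ell^7)$. In the tidal problem, the extra shell and the fast mode change $y$, referred to the radius $R$, by
\[
\delta y=-k^2R\,\delta R+\frac{3\nu^2R}{2\ell}\left(1-\frac\nu4\right)+\frac{3\nu^2\ell}{2R}\left[3-(y+1)^2\right]+O(\ell^6).
\]
The first two terms cancel to this order. What remains is $k^4\ell^5[3-(y+1)^2]/6R$. This reproduces (\ref{newt}) for $\gamma=1$, where $t=-k^4\ell^5/12$ and $\eta=y+2$.

\section{Conclusion}

We have determined how the tidal deformability of a relativistic star departs from GR at small $a$ in R-squared gravity. The result applies to a general EoS, whereas earlier calculations were numerical and treated selected models. For a smooth EoS, the whole effect through order $a^2$ is reproduced in GR by the EoS (\ref{eff}). A constraint drawn from $\Lambda(M)$ at these orders therefore rests on the assumed nuclear model. Even the sign of the effect depends on that model.

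Exotic particles add terms localized at their thresholds. A quark interface gives a term of order $a^{3/2}$, a continuous kaon onset gives $a^{5/2}$, and a hyperon onset gives $a^3\ln a$. Each can be computed from the GR equations with the junction conditions (\ref{jump}), without solving the stiff scalar equation. We have not shown that these terms cannot be imitated by some other change of the EoS.

The expansion requires $\ell$ to be small compared with the radius and with the scales on which the density varies, and our error constants are not explicit. In the example (\ref{incomp}), the leading term is accurate to about ten per cent for $\ell\lesssim R/7$. The theorem does not cover the values $a\ge10\,r_g^2$ computed in \cite{NMB}, and it should not be expected to be accurate at the upper end of the range allowed by \cite{GS}. It neither sharpens nor contradicts the latter bound, which uses the force between the two stars. The degeneracy has been proved for $M$ and $\Lambda$ only. The radius and the moment of inertia may break it at lower order, and they are the natural quantities to examine next.

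\begin{thebibliography}{99}
\bibitem{CDP} A. Cooney, S. DeDeo and D. Psaltis, Phys. Rev. D 82, 064033 (2010), arXiv:0910.5480.
\bibitem{YDKS} S. S. Yazadjiev, D. D. Doneva, K. D. Kokkotas and K. V. Staykov, JCAP 06 (2014) 003, arXiv:1402.4469.
\bibitem{Ganguly} A. Ganguly, R. Gannouji, R. Goswami and S. Ray, \emph{Neutron stars in Starobinsky model}, arXiv:1309.3279.
\bibitem{ACE} S. Arapo\u{g}lu, S. \c{C}{\i}k{\i}nto\u{g}lu and K. Y. Ek\c{s}i, \emph{Relativistic stars in Starobinsky gravity with the matched asymptotic expansions method}, arXiv:1604.02328.
\bibitem{GW} B. P. Abbott et al., Phys. Rev. Lett. 119, 161101 (2017).
\bibitem{YDK} S. S. Yazadjiev, D. D. Doneva and K. D. Kokkotas, \emph{Tidal Love numbers of neutron stars in $f(R)$ gravity}, arXiv:1803.09534.
\bibitem{NMB} K. Nobleson, T. Malik and S. Banik, \emph{Tidal deformability of neutron stars with exotic particles within a density dependent relativistic mean field model in R-squared gravity}, arXiv:2105.07813.
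\bibitem{GS} P. K. Gupta and L. Sagunski, \emph{Gravitational-wave constraints on $R^2$ gravity}, arXiv:2611.06902.
\bibitem{KL} Y. Kumaran and I. Lopes, \emph{Scalar charge of neutron stars and accreting black holes in Starobinsky gravity}, arXiv:2611.19510.
\bibitem{Endlich} S. Endlich, V. Gorbenko, J. Huang and L. Senatore, JHEP 09 (2017) 122.
\bibitem{BSM} E. Barausse, T. P. Sotiriou and J. C. Miller, Class. Quantum Grav. 25, 105008 (2008).
\bibitem{AOR} V. I. Afonso, G. J. Olmo and D. Rubiera-Garcia, Phys. Rev. D 97, 021503 (2018).
\bibitem{Gordon} C. Gordon, D. Wands, B. A. Bassett and R. Maartens, Phys. Rev. D 63, 023506 (2001).
\bibitem{Achucarro} A. Ach\'ucarro, J.-O. Gong, S. Hardeman, G. A. Palma and S. P. Patil, JCAP 01 (2011) 030.
\bibitem{Lindblom} L. Lindblom, Astrophys. J. 398, 569 (1992).
\bibitem{RW} J. S. Rowlinson and B. Widom, \emph{Molecular Theory of Capillarity} (Clarendon Press, Oxford, 1982).
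\bibitem{Hinderer} T. Hinderer, Astrophys. J. 677, 1216 (2008); erratum 697, 964 (2009).
\bibitem{CSW} M. Colpi, S. L. Shapiro and I. Wasserman, Phys. Rev. Lett. 57, 2485 (1986).
\bibitem{BO} R. A. Brooker and T. W. Olle, Mon. Not. R. Astron. Soc. 115, 101 (1955).
\end{thebibliography}

\end{document}
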